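\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\LL}{\operatorname{Log}_2}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sD}{\mathsf{D}}

\title{\textbf{Optimal uniform rates of the Glivenko--Cantelli convergence for Wasserstein distances of every order, in every dimension}}
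\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_n$ be the empirical measure of $n$ independent observations from a law $\mu$ on $\rd$. For every $d\ge1$ and $p\ge1$, this paper determines the fastest sequence $b_n$ such that $\sup_n b_nW_p(\mu_n,\mu)$ has a finite $p$-th moment for all laws with sufficiently light tails. It also gives the necessary and sufficient condition on those tails. The main new estimate concerns the critical order $p=d/2$, $d\ge3$: every law on the unit cube satisfies $\E W_p^p(\mu_n,\mu)\le C_d\,n^{-1/2}$, so the logarithm in the Fournier--Guillin bound can be removed. The almost sure value of $\limsup_n b_nW_p(\mu_n,\mu)$ is identified as well, except for a borderline class of tails. It is given by an exact law of the iterated logarithm if $p\ge d/2$ and $(p,d)\neq(1,2)$, and by a limit depending only on the density of $\mu$ otherwise. For exchangeable observations, these results yield rates of approximation of posterior and predictive distributions.
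\end{abstract}

\section{Introduction and description of the results}\label{sect:intro}

The Glivenko--Cantelli theorem guarantees that a large sample reproduces the law from which it is drawn. Most of its uses in statistics, quantization and particle approximation require a rate. For transport distances, the study of such rates goes back to Dudley \cite{dudley} and to Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. General bounds on the mean were later obtained in \cite{BLG,DSS,FG,WB}. The present paper deals with bounds that hold for all sample sizes at once.

Fix $p\ge1$. For finite measures $\alpha,\beta$ on $\rd$ with equal mass, put
\[
T(\alpha,\beta)=W_p^p(\alpha,\beta):=\inf_{\pi}\int|x-y|^p\,\pi(\ud x\,\ud y),
\]
where $\pi$ ranges over the couplings of $\alpha$ and $\beta$. Let $X_1,X_2,\dots$ be i.i.d.\ with a law $\mu$ having a finite $p$-th moment, and let $\mu_n:=n^{-1}\sum_{i\le n}\delta_{X_i}$. Write $H(t)=H_\mu(t):=\mu(|x|>t)$, denote by $f$ the density of the absolutely continuous part of $\mu$, and set $\LL x:=\log\log\max\{x,e^e\}$. Dolera and Regazzini \cite{DR} asked for diverging sequences $b_n$ such that
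\begin{equation}\label{eq:main1}
\E\Big[\sup_{n\ge1}b_n^p\,T(\mu_n,\mu)\Big]<\infty
\end{equation}
and for bounds on
\begin{equation}\label{eq:main2}
Y(\mu):=\limsup_{n\to\infty}b_nW_p(\mu_n,\mu),
\end{equation}
which is almost surely constant by the Hewitt--Savage law. Their Theorem 2.3 gives both, with $b_n^p=\sqrt{n/\LL n}$, when $p>d/2$ and $\mu$ has a moment of some order larger than $2p$.

The closest later work is that of Dedecker and Merlev\`ede \cite[Section 4]{DM}. Under the condition
\begin{equation}\label{eq:DM}
\int_0^\infty t^{p-1}\sqrt{H(t)}\,\ud t<\infty,
\end{equation}
they bound $Y(\mu)$ with the same $b_n$ if $p>d/2$, and with $b_n=(n/\LL n)^{1/d}$ if $p<d/2$. In the latter case they ask whether \eqref{eq:DM} suffices for the two-sided almost sure bounds at the rate $n^{1/d}$ that Barthe and Bordenave \cite{BB} obtained under higher moments. For bounded costs, Manole and Ramdas \cite{MR} convert bounds on the mean into bounds uniform in $n$. At the critical order $p=d/2$, however, the obstacle is the mean itself. The general bound on $\E T(\mu_n,\mu)$ in \cite{FG,DM,fournier} is of order $n^{-1/2}\log n$. For $d=2$ the correct order is $\sqrt{(\log n)/n}$, see \cite{AKT,BL}. For $d\ge3$, which includes the quadratic cost in $\mathbb R^4$, the correct order appears to have been unknown.

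Section \ref{sect:iid} treats all pairs $(p,d)$. Theorem \ref{thm:critical} shows that the correct order for $p=d/2$, $d\ge3$, is $n^{-1/2}$, with no assumption of regularity. Theorem \ref{thm:uniform} then establishes \eqref{eq:main1} with the optimal $b_n$, under a tail condition which is strictly weaker than \eqref{eq:DM} unless $(p,d)=(1,2)$. Theorem \ref{thm:necessary} shows that no weaker condition on the tails will do. Theorems \ref{thm:LIL} and \ref{thm:limit} compute $Y(\mu)$, and the latter answers the question of \cite{DM} affirmatively. Section \ref{sect:exch} draws the consequences for Bayesian inference along the lines of \cite{DR}.

The idea behind Theorem \ref{thm:critical} is as follows. In the usual multiscale coupling each of about $\log n$ scales costs $n^{-1/2}$. A cube in which $\mu$ is roughly uniform is much cheaper than that coupling suggests, because for $p>1$ many short displacements cost less than a long one. A cube in which $\mu$ is far from uniform may be expensive. But subdividing it destroys a fixed fraction of its share of the Hellinger affinity between $\mu$ and Lebesgue measure, and the total loss over all scales is bounded.

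Theorem \ref{thm:limit} builds on the theory of optimal matching. It takes as an input the existence of the limiting constant for the uniform law, due to \cite{DSS} for $p<d/2$ (see also \cite{GT}) and to the preprints \cite{AGGT,HWWM} for $(p,d)=(1,2)$. Passing to other densities requires a comparison of boundary conditions \cite{BB,DSS}. For $d\ge3$ and $p=2$ this comparison was achieved by Huesmann, Goldman and Trevisan \cite{HGT}, whose strategy of showing that a potential is small and then cutting it off is followed here. Equalities between constants attached to different boundary conditions have recently been proved for all $p\ge1$ by Huesmann and Wachtel \cite{HW}. Accordingly, no priority is claimed for the convergence of the means when $p<d/2$ (Lemma \ref{lm:meanH}), of which a direct proof is included. The contributions of Theorem \ref{thm:limit} are the almost sure limit under the optimal tail condition and the planar case for arbitrary laws.

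Throughout, $\mu(\phi):=\int\phi\,\ud\mu$ and $\mu_B:=\mu(\,\cdot\mid B)$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $p$ and $d$.

\section{Results for the i.i.d.\ case}\label{sect:iid}

The first result is the estimate at the critical order.

\begin{thm}\label{thm:critical}
Let $d\ge3$ and $p=d/2$. For every law $\mu$ on $[0,1)^d$ and every $n\ge1$,
\[
\E\,T(\mu_n,\mu)\le C\,n^{-1/2}.
\]
\end{thm}

\noindent See Subsection \ref{sect:pcritical} for the proof. Any law with exactly two support points shows that the order is optimal.

The pairs $(p,d)$ now fall into three regimes, named after low dimension, the plane and high dimension. From here on, $b_n$ and the auxiliary function $a$ are as in the following table, and $\theta:=\max\{1/2,\,1-p/d\}$.
\[
\begin{array}{c|c|c|c}
\text{regime}&\text{range}&b_n^p&a(t)\\ \hline
\mathrm L& p\ge d/2,\ (p,d)\ne(1,2)&\sqrt{n/\LL n}&\sqrt t\\
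\mathrm P&(p,d)=(1,2)&\sqrt{n/\log(e+n)}&\sqrt{t\log(e+t)}\\
\mathrm H&p<d/2&n^{p/d}&t^{\theta}
\end{array}
\]
If $\mu$ is carried by a cube of side $\ell$, then
\begin{equation}\label{eq:compact}
n\,\E\,T(\mu_n,\mu)\le C\,\ell^p\,a(n).
\end{equation}
This follows from \cite[Theorem 1]{FG} if $p\ne d/2$, from \cite{BL} in regime P, and from Theorem \ref{thm:critical} in the remaining cases.

The role played in \cite{DR} by the Siegmund--Teicher inequality is taken here by the next proposition. It is a variant of the bounded law of the iterated logarithm in Banach spaces \cite[Chapter 8]{LT} in which the functions need not be centred. This matters because $T$ is not a norm when $p>1$. Put $\Lambda_n:=\sqrt{n\LL n}$, and let $n'$ be the largest power of $2$ not exceeding $n$.

\begin{prop}\label{prop:max}
Let $\cF$ be a countable class of measurable functions which contains $0$, and suppose that $|\phi|\le F\in L^2(\mu)$ for all $\phi\in\cF$. Put
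\[
V_n:=\sup_{\phi\in\cF}\sum_{i\le n}\phi(X_i),\qquad \Delta_n:=(V_n-2\E V_{n'})_+/\Lambda_n .
\]
Then, with a universal constant $C$, one has $\E\sup_n\Delta_n\le C\|F\|_{2}$ and $\limsup_n\Delta_n\le C\|F\|_{2}$ almost surely.
\end{prop}

\noindent See Subsection \ref{sect:pmax} for the proof.

To state the tail condition, put $m_\mu:=(\int|x|^{2p}\ud\mu)^{1/(2p)}$ and
\[
J(\mu):=\begin{cases}
\displaystyle m_\mu^p+\sup_{R\ge1}\frac1{\sqrt{\LL R}}\int_0^{m_\mu R}t^{p-1}\sqrt{H(t)}\,\ud t&\text{in regime L},\\[3mm]
\displaystyle\int_0^\infty t^{p-1}H(t)^{1-p/d}\,\ud t&\text{in regimes P and H}.
\end{cases}
\]
In regime L, $J(\mu)$ is finite if and only if both $m_\mu$ and
\[
\Gamma(\mu):=\limsup_{R\to\infty}\frac1{\sqrt{\LL R}}\int_0^Rt^{p-1}\sqrt{H(t)}\,\ud t
\]
are finite.

\begin{thm}\label{thm:uniform}
For all $d\ge1$ and $p\ge1$,
\[
\E\Big[\sup_{n\ge1}b_n^p\,T(\mu_n,\mu)\Big]\le C\,J(\mu).
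\]
\end{thm}

\noindent See Subsection \ref{sect:puniform} for the proof.

\begin{remark}\label{rmk:J}
Since $t^p\sqrt{H(t)}\le p\int_0^t s^{p-1}\sqrt{H(s)}\,\ud s$, one has $J(\mu)\le C\int_0^\infty t^{p-1}H(t)^\theta\ud t$ in all regimes. Hence \eqref{eq:DM} implies $J(\mu)<\infty$, and Markov's inequality gives $J(\mu)\le C_q(\int|x|^q\ud\mu)^{p/q}$ for every $q>p/\theta$. In regime L, if $H(t)=t^{-2p}(\log t)^{-2}(\log\log t)^{-\alpha}$ for large $t$, then $J(\mu)<\infty$ exactly when $\alpha\ge1$, whereas \eqref{eq:DM} requires $\alpha>2$.
\end{remark}

The next two theorems compute $Y(\mu)$. Call a function $\phi$ on $\supp\mu$ \emph{admissible} if $|\phi(x)-\phi(y)|\le|x-y|^p$ for all $x,y\in\supp\mu$, and put
\[
\sigma^2(\mu):=\sup\{\Var_\mu\phi:\ \phi\text{ admissible}\}.
\]
These functions are the Kantorovich potentials of the pair $(\mu,\mu)$. They also govern the weak limits of $T(\mu_n,\mu)$ in low dimension \cite{HKSM}.

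\begin{thm}\label{thm:LIL}
In regime {\rm L}, if $J(\mu)<\infty$, then
\[
0\le Y(\mu)-\big(\sqrt2\,\sigma(\mu)\big)^{1/p}\le C\,\Gamma(\mu)^{1/p}.
\]
In particular, if also $\Gamma(\mu)=0$, as happens under \eqref{eq:DM}, then
\[
\limsup_{n\to\infty}\sqrt{\frac n{2\log\log n}}\;W_p^p(\mu_n,\mu)=\sigma(\mu)\quad\text{almost surely}.
\]
\end{thm}

\noindent See Subsection \ref{sect:pLIL} for the proof.

In regimes P and H, the uniform law $\lambda$ on $[0,1]^d$ and its empirical measure $\lambda_n$ satisfy
\begin{equation}\label{eq:unif}
b_n^p\,\E\,T(\lambda_n,\lambda)\longrightarrow c_{p,d}\in(0,\infty).
\end{equation}
This is \cite[Theorem 2]{DSS} in regime H and \cite[Theorem 1.1]{HWWM} in regime P. None of the preceding results uses \eqref{eq:unif}.

\begin{thm}\label{thm:limit}
In regimes {\rm P} and {\rm H}, if $J(\mu)<\infty$, then
\[
\lim_{n\to\infty}b_n^p\,T(\mu_n,\mu)=c_{p,d}\int_{\rd}f(x)^{1-p/d}\,\ud x
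\]
almost surely and in $L^1$. The right-hand side is an almost sure lower bound for the $\liminf$ even if $J(\mu)=\infty$.
\end{thm}

\noindent See Subsection \ref{sect:plimit} for the proof. By Theorems \ref{thm:LIL} and \ref{thm:limit}, each regime contains compactly supported laws with $Y(\mu)>0$, so $b_n$ cannot be improved. Nor can the tail condition.

\begin{thm}\label{thm:necessary}
Let $d\ge1$, $p\ge1$, and let $\nu$ be a law with a finite $p$-th moment. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $J(\nu)<\infty$;
\item[\rm(ii)] \eqref{eq:main1} holds for every $\mu$ with $H_\mu\le H_\nu$;
\item[\rm(iii)] $Y(\mu)<\infty$ for every $\mu$ with $H_\mu\le H_\nu$.
\end{enumerate}
\end{thm}

\noindent See Subsection \ref{sect:pnecessary} for the proof.

\begin{remark}\label{rmk:gamma}
Theorem \ref{thm:necessary} concerns classes of laws defined by their tails, and an individual law may converge faster. In regime L with $0<\Gamma(\mu)<\infty$, the value of $Y(\mu)$ is only bounded here. The term containing $\Gamma(\mu)$ cannot be omitted from Theorem \ref{thm:LIL}, as shown at the end of Subsection \ref{sect:pnecessary}.
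\end{remark}

\section{Exchangeable random variables}\label{sect:exch}

Let now $X_1,X_2,\dots$ be exchangeable with directing measure $\tilde\mu$, so that they are conditionally i.i.d.\ with law $\tilde\mu$. Let $\pi_n$ be the posterior distribution, that is, the conditional law of $\tilde\mu$ given $X_1,\dots,X_n$. Let $q_{n,m}$ be the conditional law of $m^{-1}\sum_{i\le m}\delta_{X_{n+i}}$ given the same observations. Its bootstrap approximation $\hat q_{n,m}$ is the law of the empirical measure of $m$ independent draws from $\mu_n$. Finally, $\mathcal W_p$ denotes the Wasserstein distance of order $p$ between laws of random measures, with ground metric $W_p$.

\begin{thm}\label{thm:bayes}
Let $d\ge1$, $p\ge1$ and $\E J(\tilde\mu)<\infty$. Then, almost surely and for every $m\ge1$,
\[
\limsup_{n\to\infty}b_n\mathcal W_p(q_{n,m},\hat q_{n,m})\le\limsup_{n\to\infty}b_n\mathcal W_p(\pi_n,\delta_{\mu_n})\le Y(\tilde\mu)<\infty .
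\]
In regimes {\rm P} and {\rm H}, if $\tilde f$ is the density of the absolutely continuous part of $\tilde\mu$, then
\[
\lim_{n\to\infty}b_n^p\,\mathcal W_p^p(\pi_n,\delta_{\mu_n})=c_{p,d}\int\tilde f^{\,1-p/d}\,\ud x\quad\text{almost surely}.
\]
\end{thm}

\noindent See Subsection \ref{sect:pbayes} for the proof. By Remark \ref{rmk:J}, the hypothesis on the prior is weaker than that of Theorem 3.3 in \cite{DR}, which is confined to $p>d/2$.

\section{Proofs}\label{sect:proofs}

Kantorovich duality \cite[Theorem 5.10]{villani} is used in the following form. For measures of equal mass on a compact set, $T(\alpha,\beta)$ is the maximum of $\alpha(\phi)-\beta(\psi)$ over continuous pairs with $\phi(x)-\psi(y)\le|x-y|^p$.

The standard multiscale bound of \cite{BLG,DSS,WB} is also needed. Let $\cD_0,\dots,\cD_K$ be successively finer finite partitions of a bounded set, with $\cD_0$ trivial and with cells of diameter at most $D_k$ in $\cD_k$. For laws $\alpha,\beta$ on that set,
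\begin{equation}\label{eq:tree}
T(\alpha,\beta)\le D_K^p+\sum_{k=1}^KD_{k-1}^p\sum_{Q\in\cD_k}|\alpha(Q)-\beta(Q)|.
\end{equation}
Indeed, match as much mass as possible within the cells of $\cD_K$, then within those of $\cD_{K-1}$, and so on. The mass left after stage $k$ is $\frac12\sum_{Q\in\cD_k}|\alpha(Q)-\beta(Q)|$. The term $D_K^p$ can be dropped if $\alpha$ is a multiple of $\beta$ on each cell of $\cD_K$.

\subsection{Proof of Theorem \ref{thm:critical}}\label{sect:pcritical}

Let $M\ge3$ be an odd integer, to be fixed in Step 3 in terms of $d$ alone. For $z\in\{0,\frac12\}^d$ and $k\ge0$, let $\cD_k^z$ be the partition of $\rd$ into the cubes $M^{-k}(z+j+[0,1)^d)$, $j\in\mathbb Z^d$. Since $M$ is odd, $\cD_{k+1}^z$ refines $\cD_k^z$. Thus each $Q\in\cD_k^z$ has $M^d$ \emph{children} in $\cD_{k+1}^z$ and $M^{2d}$ \emph{grandchildren} in $\cD_{k+2}^z$. Let $\cE_k$ be the finite family of cubes in $\bigcup_z\cD_k^z$ with positive $\mu$-mass. Call $Q\in\cE_k$ \emph{balanced} if
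\[
t_S:=M^{2d}\mu(S)/\mu(Q)\in[\tfrac12,2]\quad\text{for every grandchild $S$ of $Q$}.
\]

\emph{Step 1: there are few unbalanced cubes.} For a cube $Q$ of side $M^{-k}$ put
\[
w(Q):=\sqrt{|Q|\,\mu(Q)}=M^{-kp}\sqrt{\mu(Q)},\qquad A_k:=\sum_{Q\in\cE_k}w(Q).
\]
By the Cauchy--Schwarz inequality, $A_{k+1}\le A_k\le A_0\le2^{3d/2}$. The numbers $t_S$ have average $1$, so
\[
w(Q)-\sum_Sw(S)=\frac{w(Q)}{2M^{2d}}\sum_S\big(1-\sqrt{t_S}\big)^2 .
\]
If $Q$ is unbalanced, the last sum exceeds $(1-2^{-1/2})^2>1/12$. Let $U_k$ be the sum of $w(Q)$ over the unbalanced $Q\in\cE_k$. Then
\begin{equation}\label{eq:packing}
\sum_{k\ge0}U_k\le24M^{2d}\sum_{k\ge0}(A_k-A_{k+2})\le48M^{2d}A_0 .
\end{equation}

\emph{Step 2: a Poincar\'e inequality on balanced cubes.} For a bounded measurable $\phi$ and a set $E$ of positive mass, write $\phi_E:=\mu_E(\phi)$ and $\omega(E):=\mu_E(|\phi-\phi_E|)$. Let $Q\in\cE_k$ be balanced, and put $\bar m:=M^{-d}\mu(Q)$. The \emph{bridge} between two adjacent children $P$ and $P'=P+M^{-k-1}e_i$ is the cube $R:=P+\frac12M^{-k-1}e_i$. Each of $R\cap P$ and $R\cap P'$ contains at least $M^d/3$ grandchildren of $Q$, and so has mass at least $\bar m/6$. Let $\cN(Q)\subset\cE_{k+1}$ consist of the children of $Q$ and the bridges between them. Then
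\begin{equation}\label{eq:mass}
\bar m/3\le\mu(R)\le4\bar m\qquad(R\in\cN(Q)).
\end{equation}
Each point lies in at most $d+1$ members of $\cN(Q)$. Each $R\in\cE_{k+1}$ belongs to $\cN(Q)$ for at most $2^d$ cubes $Q\in\cE_k$.

If $E\subset E'$, then $|\phi_E-\phi_{E'}|\le\omega(E')\mu(E')/\mu(E)$. Comparing successively the means over $P$, $P\cap R$, $R$, $P'\cap R$ and $P'$ gives
\[
|\phi_P-\phi_{P'}|\le48\big(\omega(P)+\omega(R)+\omega(P')\big).
\]
Join each ordered pair of children by the lattice path which adjusts the coordinates one after another. A given pair of adjacent children is consecutive on at most $M^{d+1}$ of these paths. Since each child has mass at most $2\bar m$,
\begin{align*}
\omega(Q)&\le4M^{-2d}\sum_{P,P'}\big(\omega(P)+|\phi_P-\phi_{P'}|+\omega(P')\big)\\
&\le8M^{-d}\sum_P\omega(P)+4M^{1-d}\sum_{\{P,P'\}\text{ adjacent}}|\phi_P-\phi_{P'}|.
\end{align*}
Hence, with a constant $C_1\ge1$ which depends on $d$ but not on $M$,
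\begin{equation}\label{eq:poincare}
\omega(Q)\le C_1M^{1-d}\sum_{R\in\cN(Q)}\omega(R).
\end{equation}

\emph{Step 3: a deterministic bound for the oscillation of potentials.} Put $\kappa:=3(d+1)C_1M$. Since $p>1$, one can fix $M$ so large that
\begin{equation}\label{eq:M}
2^d\sqrt3\,C_1M^{1-p}\le\tfrac12,\qquad\kappa M^{-p}\le\tfrac14 .
\end{equation}
Let $K\ge0$ satisfy $M^{Kd}\le n<M^{(K+1)d}$. For $Q\in\cE_k$ and $k\le K$, define by backward recursion
\[
\gamma(Q):=\begin{cases}d^{p/2}M^{-kp}&\text{if $k=K$ or $Q$ is unbalanced},\\
C_1M^{1-d}\sum_{R\in\cN(Q)}\gamma(R)&\text{otherwise}.\end{cases}
\]
These numbers do not depend on the sample. Put $G_k:=\sum_{Q\in\cE_k}\gamma(Q)\sqrt{\mu(Q)}$. By \eqref{eq:mass}, $\sqrt{\mu(Q)}\le\sqrt3M^{p}\sqrt{\mu(R)}$ for $R\in\cN(Q)$. So \eqref{eq:M} gives $G_k\le d^{p/2}U_k+\frac12G_{k+1}$ for $k<K$, while $G_K=d^{p/2}A_K$. Summing and using \eqref{eq:packing},
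\begin{equation}\label{eq:weights}
\sum_{k=0}^KG_k\le C.
\end{equation}

Let $\phi,\psi$ be continuous on $[0,1]^d$ with $\phi(x)-\psi(y)\le|x-y|^p$. Then $g:=\psi-\phi\ge0$ and
\begin{equation}\label{eq:pointwise}
|\phi(x)-\phi(y)|\le|x-y|^p+g(x)+g(y).
\end{equation}
It follows that
\begin{equation}\label{eq:osc}
\omega(Q)\le\gamma(Q)+2\kappa^{K-k}g_Q\qquad(Q\in\cE_k,\ k\le K).
\end{equation}
Indeed, if $k=K$ or $Q$ is unbalanced, it suffices to average \eqref{eq:pointwise}. Otherwise use backward induction, \eqref{eq:poincare}, and the bound $\sum_{R\in\cN(Q)}g_R\le3(d+1)M^dg_Q$, which comes from \eqref{eq:mass}. Consequently, for $k<K$ and every child $P$ of $Q\in\cE_k$ with positive mass,
\begin{equation}\label{eq:child}
|\phi_P-\phi_Q|\le2M^d\gamma(Q)+4M^d\kappa^{K-k}(g_P+g_Q).
\end{equation}
For unbalanced $Q$ this is again an average of \eqref{eq:pointwise}. For balanced $Q$ it follows from \eqref{eq:osc} and $|\phi_P-\phi_Q|\le2M^d\omega(Q)$.

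\emph{Step 4: removal of large relative fluctuations.} Let $\cD_k:=\cD_k^0\cap\cE_k$. Almost surely, no observation falls in a cube of zero mass. Let $\Pi_k$ be the conditional expectation under $\mu$ given $\cD_k$, and put
\[
r_k:=\sum_{Q\in\cD_k}\Big(\frac{\mu_n(Q)}{\mu(Q)}-1\Big)\ind_Q .
\]
Then $r_0=0$, $\Pi_kr_{k+1}=r_k$ and $\E\|r_k\|_{L^2(\mu)}^2\le M^{kd}/n$. For $k<K$ set
\[
\eta_k:=\frac{(2\kappa)^{k-K}}{8M^d},\qquad u_k:=r_{k+1}\ind\{|r_{k+1}|\le\eta_k\},\qquad v_k:=r_{k+1}-u_k .
\]
Since $2\sum_{k<K}\eta_k<1$, the measure
\[
\nu:=\Big(1+\sum_{k<K}(u_k-\Pi_ku_k)\Big)\mu
\]
is a probability measure. For $k\le K$ one has $r_k=\sum_{j<k}(r_{j+1}-\Pi_jr_{j+1})$, whence
\[
\sum_{Q\in\cD_k}|\mu_n(Q)-\nu(Q)|=\Big\|\sum_{j<k}(v_j-\Pi_jv_j)\Big\|_{L^1(\mu)}\le2\sum_{j<k}\|v_j\|_{L^1(\mu)} .
\]
Moreover $|v_j|\le r_{j+1}^2/\eta_j$. By \eqref{eq:tree}, \eqref{eq:M} and $d=2p$,
\begin{equation}\label{eq:first}
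\E\,T(\mu_n,\nu)\le CM^{-Kp}+C\sum_{j<K}\frac{M^{jp}}{n\eta_j}
\le CM^{-Kp}+C\,\frac{M^{Kp}}n\sum_{j<K}(2\kappa M^{-p})^{K-j}\le\frac C{\sqrt n}.
\end{equation}

\emph{Step 5: duality.} For $\phi,\psi,g$ as in Step 3,
\[
\nu(\phi)-\mu(\psi)=\sum_{k<K}\sum_{Q\in\cD_k}\sum_{P}u_k(P)\,\mu(P)\,(\phi_P-\phi_Q)-\mu(g),
\]
where $P$ runs over the children of $Q$ with positive mass and $u_k(P)$ is the value of $u_k$ on $P$. Insert \eqref{eq:child}. In the terms containing $\gamma$, use $|u_k(P)|\mu(P)\le|\mu_n(P)-\mu(P)|$. In those containing $g$, use $|u_k|\le\eta_k$. The latter terms add up to at most $\sum_{k<K}8M^d\kappa^{K-k}\eta_k\,\mu(g)\le\mu(g)$, and are absorbed by $-\mu(g)$. What remains does not depend on $(\phi,\psi)$, so
\[
T(\nu,\mu)\le2M^d\sum_{k<K}\sum_{Q\in\cD_k}\gamma(Q)\sum_P|\mu_n(P)-\mu(P)| .
\]
The innermost sum has mean at most $M^{d/2}\sqrt{\mu(Q)/n}$. Thus $\E T(\nu,\mu)\le Cn^{-1/2}$ by \eqref{eq:weights}. Together with \eqref{eq:first} and the triangle inequality for $W_p$, this proves the theorem. \qed

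\subsection{Proof of Proposition \ref{prop:max}}\label{sect:pmax}

The argument combines the truncation of de Acosta \cite{acosta}, the martingale decomposition of Yurinskii \cite{yurinskii}, and the reverse submartingale property exploited in \cite{MR}.

Assume $\|F\|_2=1$. Put $n_k:=2^k$, $L_k:=\LL n_k$ and $\tau_k:=\sqrt{n_k/L_k}$, and note that $\tau_{k+1}\ge\sqrt{3/2}\,\tau_k$. Define $V_n^k$ as $V_n$, with $\phi\ind\{F\le\tau_k\}$ in place of $\phi$. For $n\le n_{k+1}$,
\[
|V_n-V_n^k|\le D_k:=\sum_{i\le n_{k+1}}F(X_i)\ind\{F(X_i)>\tau_k\},
\]
and
\begin{equation}\label{eq:Dk}
\sum_k\frac{\E D_k}{\Lambda_{n_k}}=2\int F\sum_k\tau_k\ind\{\tau_k<F\}\,\ud\mu\le C .
\end{equation}
The $i$-th Doob martingale difference of $V_{n_k}^k$ is bounded in absolute value by $F_k(X_i)+\mu(F_k)$, where $F_k:=F\ind\{F\le\tau_k\}$. It is therefore bounded by $2\tau_k$ and has conditional variance at most $4$. As $e^x\le1+x+x^2$ for $|x|\le1$,
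\[
\E\exp\big\{(V_{n_k}^k-\E V_{n_k}^k)/(2\tau_k)\big\}\le e^{L_k}.
\]
The sequence $(V_n^k/n)_n$ is a supremum of reverse martingales, hence a reverse submartingale. By Doob's inequality, the variable
\[
\Theta_k:=\Lambda_{n_k}^{-1}\Big(\sup_{n\ge n_k}\frac{n_k}nV_n^k-\E V_{n_k}^k\Big)_+
\]
satisfies $\PP(\Theta_k>u)\le e^{-(u/2-1)L_k}$. For $u\ge6$ these bounds sum over $k$ to at most $Ce^{-u/2}$. Hence $\E\sup_k\Theta_k\le C$, and $\limsup_k\Theta_k\le6$ almost surely. Since $V_n^k\ge0$, for $n_k\le n<n_{k+1}$ one has
\[
\Delta_n\le2\Theta_k+(D_k+2\E D_k)/\Lambda_{n_k},
\]
and \eqref{eq:Dk} gives both assertions. \qed

\subsection{Proof of Theorem \ref{thm:uniform}}\label{sect:puniform}

\emph{A class of potentials.} Let $\beta$ be a law with compact support $A$ of diameter $D$. For $\phi\in C(A)$ put $\phi^*(y):=\max_{x\in A}\{\phi(x)-|x-y|^p\}$, so that $\phi\le\phi^*\le\max\phi$. Let $\cF(\beta)$ consist of the $pD^{p-1}$-Lipschitz functions on $A$ with oscillation at most $D^p$ and $\beta(\phi^*)=0$. This class is compact in $C(A)$, contains $0$, and is bounded by $D^p$. In the dual problem one may replace $\phi$ by $\min_y\{\psi(y)+|\cdot-y|^p\}$, then replace $\psi$ by $\phi^*$, and add a constant to both. Hence, for every finite measure $\alpha$ on $A$,
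\begin{equation}\label{eq:class}
T(\alpha,\alpha(A)\beta)=\sup_{\phi\in\cF(\beta)}\alpha(\phi).
\end{equation}
Every $\phi\in\cF(\beta)$ has $\beta(\phi)\le0$. If $\beta(\phi)=0$, then $\phi=\phi^*$ on $A$, so $\phi$ is admissible for $\beta$.

\emph{Decomposition into shells.} As in \cite{DSS,FG}, let $\BB_s:=\{|x|\le2^s\}$ for $s\ge0$, $\BB_{-1}:=\emptyset$, $B_s:=\BB_s\setminus\BB_{s-1}$ and $h_s:=\mu(B_s)$. For a set $B$ put $Z_n(B):=nT(\mu_n|_B,\mu_n(B)\mu_B)$, or $Z_n(B):=0$ if $\mu(B)=0$. For $S\ge-1$ put
\[
R_n^S:=\sum_{s>S}\Big(Z_n(B_s)+2^{ps}n|\mu_n(B_s)-h_s|\Big),\qquad v_S^2:=\sum_{s>S}2^{2ps}h_s,\qquad w_S:=\sum_{s>S}2^{ps}h_s^\theta .
\]
The measure $\nu:=\mu_n(\BB_S)\mu_{\BB_S}+\sum_{s>S}\mu_n(B_s)\mu_{B_s}$ satisfies $nT(\mu_n,\nu)\le Z_n(\BB_S)+R_n^S$. Leaving the common mass in place gives $nT(\nu,\mu)\le2^{p-1}n\int|x|^p\ud|\nu-\mu|\le2^pR_n^S$. Therefore
\begin{equation}\label{eq:split}
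\big(nT(\mu_n,\mu)\big)^{1/p}\le Z_n(\BB_S)^{1/p}+3\,(R_n^S)^{1/p}.
\end{equation}

By \eqref{eq:class}, $R_n^S$ is almost surely the supremum of $\sum_{i\le n}\phi(X_i)$ over the finite sums
\[
\phi=\sum_{s>S}\big(\phi_s\ind_{B_s}+\eps_s2^{ps}(\ind_{B_s}-h_s)\big),
\]
with $\eps_s\in\{-1,0,1\}$ and $\phi_s$ in a countable dense subset of $\cF(\mu_{B_s})$ containing $0$. This class has an envelope with $\|F\|_2\le Cv_S$, so Proposition \ref{prop:max} applies when $v_S<\infty$. Note also that, for $s\ge1$,
\begin{equation}\label{eq:sumint}
2^{ps}h_s^\theta\le C\int_{2^{s-2}}^{2^{s-1}}t^{p-1}H(t)^\theta\,\ud t .
\end{equation}
One may suppose $0<J(\mu)<\infty$. Both sides of the theorem are homogeneous of degree $p$ under dilations, so assume $m_\mu=1$ in regime L and $J(\mu)=1$ in the other regimes.

\emph{Regime} L. Here $v_{-1}\le C$. Conditioning on $n\mu_n(B_s)$ and using \eqref{eq:compact},
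\begin{equation}\label{eq:ER}
\E R_n^S\le C\sum_{s>S}2^{ps}\min\{\sqrt{nh_s},\,nh_s\}\le C\sqrt n\,\Big(1+\int_0^nt^{p-1}\sqrt{H(t)}\,\ud t\Big).
\end{equation}
The last step uses \eqref{eq:sumint} when $2^s\le n$, and $2^{ps}nh_s\le2^{2ps}h_s$ when $2^s>n$. Proposition \ref{prop:max} now gives $\E\sup_nR_n^{-1}/\Lambda_n\le CJ(\mu)$. Since $b_n^p=n/\Lambda_n$, the theorem follows from \eqref{eq:split} with $S=-1$.

\emph{Regimes} P \emph{and} H. Here $b_n^p=n/a(n)$, and $w_{-1}\le C$ by \eqref{eq:sumint}. It suffices to prove
\begin{equation}\label{eq:tail}
\E\sup_nR_n^S/a(n)\le Cw_S .
\end{equation}
In regime P, \eqref{eq:compact} gives $\E R_n^S\le Ca(n)w_S$. As $v_S\le w_S$ and $\Lambda_n\le Ca(n)$, Proposition \ref{prop:max} yields \eqref{eq:tail}.

In regime H one has $\frac12<\theta<1$. Fix $s$ with $h:=h_s>0$, and put $N_n:=n\mu_n(B_s)$. The successive observations falling in $B_s$ are i.i.d.\ with law $\mu_{B_s}$ and independent of $(N_n)_n$. Let $\hat Z_j$ be $j$ times the cost between $\mu_{B_s}$ and the empirical measure of the first $j$ of them. By \eqref{eq:compact} and McDiarmid's inequality \cite{mcdiarmid},
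\[
\PP\big(\hat Z_j>2^{ps}j^\theta(C+u)\big)\le\exp(-cu^2j^{2\theta-1}),
\]
so $\E\sup_j\hat Z_j/j^\theta\le C2^{ps}$. The maximal inequality $\PP(\sup_nN_n/n>u)\le h/u$ gives $\E\sup_n(N_n/n)^\theta\le Ch^\theta$. Since $Z_n(B_s)=\hat Z_{N_n}$, independence yields $\E\sup_nZ_n(B_s)/n^\theta\le C2^{ps}h^\theta$. Finally, by Doob's inequality on dyadic blocks,
\[
\E\sup_n\frac{|N_n-nh|}{n^\theta}\le C\sum_{k\ge0}2^{-k\theta}\min\{2^kh,\sqrt{2^kh}\}\le Ch^\theta .
\]
Summing over $s>S$ proves \eqref{eq:tail}. \qed

\subsection{Proof of Theorem \ref{thm:LIL}}\label{sect:pLIL}

An admissible $\phi$ belongs to $L^2(\mu)$ and satisfies $T(\mu_n,\mu)\ge\mu_n(\phi)-\mu(\phi)$. The Hartman--Wintner theorem gives $Y(\mu)^p\ge\sqrt2\,\sigma(\mu)$.

For the upper bound, suppose first that $\mu$ has compact support, and fix $\eps>0$. Surround each $\phi_0\in\cF(\mu)$ by an open ball $U\subset\cF(\mu)$ in the uniform norm, of radius $\eps$ if $\mu(\phi_0)=0$ and of radius $|\mu(\phi_0)|/2$ if $\mu(\phi_0)<0$. Finitely many of these balls cover $\cF(\mu)$. On a ball of the second kind, $\sup_{\phi\in U}\sum_{i\le n}\phi(X_i)$ is eventually negative, by the strong law. On a ball of the first kind, this supremum equals $\sum_{i\le n}\phi_0(X_i)+V_n$, where $V_n$ corresponds to the separable class $U-\phi_0$ with envelope $\eps$. By \eqref{eq:class} and \eqref{eq:compact},
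\[
\E V_n\le n\,\E T(\mu_n,\mu)=O(\sqrt n)=o(\Lambda_n).
\]
Proposition \ref{prop:max} gives $\limsup_nV_n/\Lambda_n\le C\eps$. Since $\phi_0$ is admissible, \eqref{eq:class} and the Hartman--Wintner theorem give $Y(\mu)^p\le\sqrt2\,\sigma(\mu)+C\eps$, and $\eps$ is arbitrary.

In general, normalize $m_\mu=1$. The compact case, applied to the observations falling in $\BB_S$, gives $\limsup_nZ_n(\BB_S)/\Lambda_n\le\sqrt2\,\sigma(\mu_{\BB_S})$. By \eqref{eq:ER} and Proposition \ref{prop:max}, $\limsup_nR_n^S/\Lambda_n\le C(v_S+\Gamma(\mu))$, and $v_S\to0$ as $S\to\infty$. In view of \eqref{eq:split}, it remains to show that $\limsup_S\sigma(\mu_{\BB_S})\le\sigma(\mu)$.

Fix $x_0\in\supp\mu$. For large $S$ choose $\phi_S$ admissible for $\mu_{\BB_S}$, with $\phi_S(x_0)=0$ and with variance within $1/S$ of $\sigma^2(\mu_{\BB_S})$. These functions are equicontinuous and bounded by $|x-x_0|^p$. So every subsequence has a further subsequence converging pointwise on $\supp\mu$ to a function admissible for $\mu$. Along it the variances converge, by dominated convergence. \qed

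\subsection{Proof of Theorem \ref{thm:limit}}\label{sect:plimit}

Four lemmas establish the convergence of the means for compactly supported laws, after which the theorem follows from Subsection \ref{sect:puniform}. Write $I:=[0,1]^d$, $\delta(x):=\operatorname{dist}(x,\partial I)$ and $[u]_b:=\max\{-b,\min\{u,b\}\}$. Optimal couplings and potentials are always chosen measurably.

Consider first regime H. For a law $\mu$ on $[0,1)^d$ and $\ell\le1$, put $\mu_n^{[\ell]}:=\sum_Q\mu_n(Q)\mu_Q$, where $Q$ runs over the cubes $\ell(j+[0,1)^d)$, $j\in\mathbb Z^d$. Applying \eqref{eq:tree}, without its first term, to the grids of mesh $\ell,2\ell,4\ell,\dots$ gives
\begin{equation}\label{eq:coarse}
\E\,T(\mu_n^{[\ell]},\mu)\le C\,\ell^{\,p-d/2}n^{-1/2}.
\end{equation}
For a law $\alpha$ on $[0,1)^d$ with empirical measure $\alpha_N$, an integer $m\ge1$ and $\tau>0$, put $L_0:=0$ and
\[
L_N(\alpha;m,\tau):=N\,\E\sup\big\{\alpha_N(\Phi)-\alpha_N^{[1/m]}(\Psi)\big\},
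\]
the supremum being over continuous functions on $I$ such that
\begin{equation}\label{eq:dirichlet}
|\Phi|,|\Psi|\le\tau\delta,\qquad\Phi(x)-\Psi(y)\le|x-y|^p+\tau|x-y| .
\end{equation}
This quantity is nonnegative and nondecreasing in $\tau$.

\begin{lm}\label{lm:localH}
In regime {\rm H}, for every $\eps>0$,
\[
\liminf_{m\to\infty}\ \liminf_{N\to\infty}N^{-\theta}L_N\big(\lambda;m,\eps N^{(1-p)/d}\big)\ge c_{p,d}.
\]
\end{lm}

\begin{proof}
Put $r:=N^{-1/d}$ and $\bar\lambda:=\lambda_N^{[1/m]}$, and let $S$ run over the $m^d$ cubes of the grid. The symbol $o(\cdot)$ refers to $N\to\infty$, and constants $C$ do not depend on $m$. The event $\Omega_0$ on which the density of $\bar\lambda$ lies in $[\frac12,2]$ has probability $1-o(1)$.

Let $\pi:=\sum_S\pi_S$, where $\pi_S$ is an optimal coupling of $\lambda_N|_S$ and $\bar\lambda|_S$, chosen as a function of the observations in $S$. By averaging, make this choice equivariant under the coordinate reflections of $S$. By \eqref{eq:unif} and \eqref{eq:coarse}, both $\E\int|x-y|^p\ud\pi$ and $\E T(\lambda_N,\bar\lambda)$ equal $(c_{p,d}+o(1))r^p$. Let $(\phi,\psi)$ be optimal potentials on $I$ for $T(\lambda_N,\bar\lambda)$, with $\lambda(\psi)=0$. Then
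\[
g(x,y):=|x-y|^p-\phi(x)+\psi(y)\ge0,\qquad\E\int g\,\ud\pi=o(r^p).
\]

\emph{The potential is small.} The claim is that
\begin{equation}\label{eq:small}
\limsup_{N\to\infty}r^{1-p}\,\E\big[\ind_{\Omega_0}\|\psi\|_{L^1(\lambda)}\big]\le Cm^{-1/(p+1)}.
\end{equation}
In its proof all expectations are restricted to $\Omega_0$. For $x,y,y'\in I$,
\begin{equation}\label{eq:step}
\psi(y)-\psi(y')\le|x-y'|^p-|x-y|^p+g(x,y).
\end{equation}
Fix $t\in(0,\frac14]$, and subdivide each $S$ into equal cubic \emph{cells} $W$ of side $s$, with $s\le tr$ and $s\sim tr$. Let $\psi_W$ be the Lebesgue mean of $\psi$ on $W$, and let $\langle\cdot\rangle_W$ denote the mean under $\pi$ conditioned on $y\in W$. Integrating \eqref{eq:step} with $y'$ in the cell of $y$ shows that $\E\sum_W\int_W|\psi-\psi_W|\le Cr^p$, which is negligible in \eqref{eq:small}. Two independent uniform cells can be joined by changing one coordinate at a time. It is therefore enough to bound $\E(\psi_W-\psi_{W'})_+$, on average over the ordered pairs $W,W'$ lying in a common row of cells parallel to a fixed $e_i$.

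For $h=\pm se_i$ and $z=x-y$, write $|z-h|^p-|z|^p=O_h(z)+\Sigma(z)$, where
\[
O_h(z):=\tfrac12(|z-h|^p-|z+h|^p),\qquad\Sigma(z):=\tfrac12(|z-h|^p+|z+h|^p)-|z|^p\ge0 .
\]
By \eqref{eq:step}, $\psi_W-\psi_{W+h}\le\langle O_h+\Sigma+g\rangle_W$. Sum this along the segment from $W$ to $W'$.

If $|z|\ge\sqrt t\,r$, Taylor's formula gives $\Sigma(z)\le Cs\sqrt t\,|z|^{p-1}$. Otherwise $\Sigma(z)\le Csr^{p-1}$, and this case has $\pi$-mass at most $Ct^{d/2}$, since $y$ is then within $\sqrt t\,r$ of one of the $N$ observations. Summed over a whole row and averaged over rows, the terms $\Sigma+g$ thus contribute at most
\[
\frac2s\,\E\int(\Sigma+g)\,\ud\pi\le(C\sqrt t+o(1))\,r^{p-1}.
\]
For a fixed row and each of the $m$ cubes $S$ it meets, let $\xi_S$ and $A_S$ be the sums of $\langle O_h\rangle_W$ and of $|\langle O_h\rangle_W|$ over the cells of the row in $S$. Reflecting the observations in $S$ in the direction $e_i$ changes the sign of $\xi_S$. So, given the numbers $\lambda_N(S)$, the $\xi_S$ are independent and symmetric. Any partial sum of them over a fixed set of cubes therefore has absolute mean at most $\E(\sum_SA_S^2)^{1/2}$. A segment crosses completely all but at most two of the cubes it meets. With $q:=1+1/p\le2$, the terms $O_h$ hence contribute at most $3(\E\sum_SA_S^q)^{1/q}$. Now $|O_h(z)|\le Cs(|z|+r)^{p-1}$, a row has $1/(ms)$ cells in $S$, and $(p-1)q\le p$. By Jensen's inequality, the average over rows of $\E\sum_SA_S^q$ is at most
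\[
Cm^{1-q}\,\E\int(|x-y|+r)^{(p-1)q}\,\ud\pi\le Cm^{1-q}r^{(p-1)q}.
\]
Letting $N\to\infty$ and then $t\to0$ proves \eqref{eq:small}.

\emph{Cutting off.} Put $\tau:=\eps r^{p-1}$, $\Phi:=[\phi]_{\tau\delta}$ and $\Psi:=[\psi]_{\tau\delta}$. Since $[u]_b-[v]_{b'}\le(u-v)_++|b-b'|$, this pair satisfies \eqref{eq:dirichlet}. On the set
\[
\mathcal A:=\{(x,y):\ |\psi(y)|+|x-y|^p+g(x,y)\le\tau\delta(y)\},
\]
both $|\phi(x)|$ and $|\psi(y)|$ are at most $\tau\delta(y)$. As $\psi(y)-\phi(x)\le g(x,y)$ everywhere, it follows that
\[
\Phi(x)-\Psi(y)\ge|x-y|^p\ind_{\mathcal A}-g(x,y)-\tau|x-y|\qquad(x,y\in I).
\]
Theorem \ref{thm:critical}, applied in each $S$, provides a coupling $\pi'$ of $\lambda_N$ and $\bar\lambda$ with $\E\int|x-y|^{d/2}\ud\pi'\le Cr^{d/2}$. Integrate the last display against $\pi'$. Since $\int(|x-y|^p-g)\,\ud\pi'=T(\lambda_N,\bar\lambda)$, H\"older's inequality gives
\[
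N^{-\theta}L_N(\lambda;m,\tau)\ge c_{p,d}-o(1)-C\big(\E\pi'(\mathcal A^c)\big)^{1-2p/d}-C\eps .
\]
Also $\E\int(|x-y|^p+g)\,\ud\pi'\le Cr^p=o(\tau)$. Treating separately the set $\{\delta(y)<\eta\}$, Markov's inequality and \eqref{eq:small} yield
\[
\limsup_N\E\pi'(\mathcal A^c)\le C\eta+\frac C{\eps\eta}\,m^{-1/(p+1)}\qquad(\eta>0).
\]
So the iterated $\liminf$ in the lemma is at least $c_{p,d}-C\eps$. Being nondecreasing in $\eps$, it is at least $c_{p,d}$.
\end{proof}

\begin{lm}\label{lm:meanH}
In regime {\rm H}, if $\mu$ has compact support, then $n^{p/d}\,\E T(\mu_n,\mu)\to c_{p,d}\int f^\theta$.
\end{lm}

\begin{proof}
One may assume that $\mu$ is carried by $[0,1)^d$. Fix $\eps$, $m$ and $\rho\ge m$, and consider the grid of mesh $\ell:=\rho n^{-1/d}$. Let $Q_x$ be the cube containing $x$, let $N_x:=n\mu_n(Q_x)$, and let $\alpha_x$ be $\mu_{Q_x}$ rescaled to $I$. Put $U_N(\alpha):=N\E T(\alpha_N,\alpha)\le CN^\theta$. Then
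\begin{align}
n^{p/d}\,\E T(\mu_n,\mu_n^{[\ell]})&\le\rho^{-d\theta}\int\E\,U_{N_x}(\alpha_x)\,\ud x,\label{eq:upH}\\
n^{p/d}\,\E T(\mu_n,\mu_n^{[\ell/m]})&\ge\rho^{-d\theta}\int\E\,L_{N_x}(\alpha_x;m,\eps\rho^{1-p})\,\ud x-C\eps .\label{eq:lowH}
\end{align}
By \eqref{eq:coarse}, the $p$-th roots of the left-hand sides differ from $(n^{p/d}\E T(\mu_n,\mu))^{1/p}$ by at most $C(\rho/m)^{1-d/(2p)}$. In particular they are bounded by $C$. Inequality \eqref{eq:upH} comes from transporting within each cube. For \eqref{eq:lowH}, choose in each cube a pair satisfying \eqref{eq:dirichlet}, rescale it to that cube and multiply it by $\ell^p$. The glued functions satisfy
\[
\Phi(x)-\Psi(y)\le|x-y|^p+\eps n^{(1-p)/d}|x-y|
\]
for all $x,y$. Indeed, if $x$ and $y$ lie in different cubes, their distances to the boundaries of those cubes add up to at most $|x-y|$. Integration against an optimal coupling gives \eqref{eq:lowH}.

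By Lebesgue's differentiation theorem, for almost every $x$ one has $n\mu(Q_x)\to\rho^df(x)$, and $\alpha_x\to\lambda$ in total variation if $f(x)>0$. For fixed $N$, both $U_N$ and $L_N$ are continuous at $\lambda$ in total variation. The integrands in \eqref{eq:upH} are at most $C(n\mu(Q_x))^\theta$, so they are bounded in $L^{1/\theta}$ and uniformly integrable. Letting $n\to\infty$, with Fatou's lemma in \eqref{eq:lowH}, one may thus replace $\alpha_x$ by $\lambda$ and $N_x$ by a Poisson variable with mean $\rho^df(x)$. As $\rho\to\infty$, the upper bound tends to $c_{p,d}\int f^\theta$, by \eqref{eq:unif} and dominated convergence.

For the lower bound, let $f(x)>0$. With probability tending to $1$, the Poisson variable $N$ exceeds $\rho^df(x)/2$, and then $\eps\rho^{1-p}\ge\eps(f(x)/2)^{(p-1)/d}N^{(1-p)/d}$. Let $\rho\to\infty$ and then $m\to\infty$. Lemma \ref{lm:localH} and Fatou's lemma give the lower bound $c_{p,d}\int f^\theta-C\eps$, and $\eps$ is arbitrary.
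\end{proof}

Consider next regime P. Let $\cK$ be the class of $1$-Lipschitz functions on $I$ vanishing at $0$, and $\cK_0$ the subclass vanishing on $\partial I$. For a finite measure $\alpha$ on $I$, let $\omega$ be a Poisson process with intensity $\alpha$, and put
\[
\sN(\alpha):=\E\sup_{\phi\in\cK}\int\phi\,\ud(\omega-\alpha),\qquad\sD(\alpha):=\E\sup_{\phi\in\cK_0}\int\phi\,\ud(\omega-\alpha).
\]
Functions in $\cK$ are bounded by $\sqrt2$. Conditioning on the number of points and using \eqref{eq:compact} gives $\sD(\alpha)\le\sN(\alpha)\le Ca(\alpha(I))$. Adding or deleting points gives $|\sN(n\mu)-n\E T(\mu_n,\mu)|\le\sqrt{2n}$. By superposition and Jensen's inequality, $\sN$ and $\sD$ are nondecreasing and subadditive. Comparison with $\alpha\wedge\alpha'$ then shows that
\begin{equation}\label{eq:TV}
|\sN(\alpha)-\sN(\alpha')|+|\sD(\alpha)-\sD(\alpha')|\le Ca\big(|\alpha-\alpha'|(I)\big).
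\end{equation}
In particular, \eqref{eq:unif} gives $\sN(t\lambda)\sim c_{1,2}\,a(t)$ as the real number $t$ tends to infinity.

\begin{lm}\label{lm:localP}
In regime {\rm P}, $\sD(t\lambda)\sim c_{1,2}\,a(t)$ as $t\to\infty$.
\end{lm}

\begin{proof}
Only the lower bound is needed. Fix integers $m,L\ge2$ and put $t_j:=m^{-2j}t$ for $0\le j\le L$. A \emph{rule of level $j$} is a measurable map $\omega\mapsto\phi_\omega\in\cK$, where $\omega$ is Poisson with intensity $t_j\lambda$. Its \emph{value} is $\E\int\phi_\omega\,\ud(\omega-t_j\lambda)$, and its \emph{slope} is $\E\int\nabla\phi_\omega\,\ud\lambda$.

There is a rule $\phi^0$ of level $0$ with slope $0$ and value $(c_{1,2}+o(1))a(t)$. To get it, average an optimal rule with its image under the symmetry about the centre of $I$, renormalized to vanish at $0$. The renormalization changes the value by $O(\sqrt t)$.

Given $\phi^j$, split $I$ into the $m^2$ squares $S=x_S+I/m$. Let $\omega_S$ be $\omega|_S$ rescaled to $I$. These are independent Poisson processes with intensity $t_{j+1}\lambda$. Take $S$ uniformly at random, independently of $\omega$, and define a rule of level $j+1$ by
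\[
\phi^{j+1}_{\omega'}(x):=\E\big[m\big(\phi^j_\omega(x_S+x/m)-\phi^j_\omega(x_S)\big)\ \big|\ \omega_S=\omega'\big].
\]
Its slope is again $0$. Splitting the integral over the squares shows that the value of $\phi^j$ is $m$ times that of $\phi^{j+1}$, up to $O(\sqrt t)$. Since $a(t_j)\sim m\,a(t_{j+1})$, each $\phi^j$ has value $(c_{1,2}+o(1))a(t_j)$.

Let $G^j_\omega$ be the vector field equal to $(\nabla\phi^{j+1}_{\omega_S})(m(x-x_S))$ on each $S$. Conditional expectation is an orthogonal projection, so
\[
\E\|\nabla\phi^j-G^j\|_{L^2}^2=\E\|\nabla\phi^j\|_{L^2}^2-\E\|\nabla\phi^{j+1}\|_{L^2}^2 .
\]
Both terms on the right lie in $[0,1]$. Hence one can fix $j<L$, depending on $t$, for which the left side is at most $1/L$. The vectors $\int_SG^j$ are independent, centred and bounded by $m^{-2}$. Approximating a smooth compactly supported vector field $\zeta$ by a constant on each $S$ therefore gives
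\[
\E\Big|\int\nabla\phi^j\cdot\zeta\,\ud\lambda\Big|\le C_\zeta\,(L^{-1/2}+m^{-1}).
\]
Fix $\eps\in(0,\frac14)$. The set $\{\phi\in\cK:\|\phi\|_\infty\ge\eps\}$ is compact and contains no constant. It is thus covered by finitely many of the open sets $\{\phi:|\int\phi\operatorname{div}\zeta\,\ud\lambda|>1\}$, with $\zeta$ smooth and supported in the interior of $I$. By Markov's inequality, $\PP(\|\phi^j\|_\infty\ge\eps)\le\eps$ once $m$ and $L$ are large in terms of $\eps$ alone.

Put $\Phi:=[\phi^j]_\delta\in\cK_0$. Then $(\phi^j-\Phi)/2\in\cK$. If $\|\phi^j\|_\infty<\eps$, this function vanishes outside $E:=\{\delta<\eps\}$, a set of area at most $4\eps$. The supremum defining $\sN(t_j\lambda)$ has variance at most $2t_j$, by the Poincar\'e inequality for Poisson processes \cite[Chapter 18]{LP}. Hence the values of $\phi^j$ and $\Phi$ differ by at most
\[
2\sN(t_j\lambda|_E)+2\eps\,\sN(t_j\lambda)+2\sqrt{2t_j}\le(C\sqrt\eps+o(1))\,a(t_j).
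\]
Finally, gluing functions which vanish on the boundaries of $m^{2j}$ squares gives $\sD(t\lambda)\ge m^j\sD(t_j\lambda)$. So $\liminf_t\sD(t\lambda)/a(t)\ge c_{1,2}-C\sqrt\eps$.
\end{proof}

\begin{lm}\label{lm:meanP}
In regime {\rm P}, if $\mu$ has compact support, then $b_n\E T(\mu_n,\mu)\to c_{1,2}\int\sqrt f$.
\end{lm}

\begin{proof}
Assume that $\mu$ is carried by $[0,1)^2$. Let $Q$ run over the dyadic squares of side $2^{-k}$, and let $\alpha_Q$ be the image of $\mu|_Q$ under the rescaling to $I$. Gluing and restricting test functions gives
\[
2^{-k}\sum_Q\sD(n\alpha_Q)\le\sN(n\mu)\le2^{-k}\sum_Q\sN(n\alpha_Q)+2^k\sqrt{2n}.
\]
Let $f_k$ be the function obtained by averaging $f$ on each $Q$, and let $\mu^{\rm s}$ be the singular part of $\mu$. By \eqref{eq:TV} and Lemma \ref{lm:localP}, every limit point of $\sN(n\mu)/a(n)$ differs from $c_{1,2}\int\sqrt{f_k}$ by at most
\[
C\sum_Q\sqrt{|Q|\,|\mu-f_k\lambda|(Q)}\le C\|f-f_k\|_{L^1}^{1/2}+C\int\Big(\sum_Q\frac{\mu^{\rm s}(Q)}{|Q|}\ind_Q\Big)^{1/2}\ud\lambda .
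\]
As $k\to\infty$, $f_k\to f$ in $L^1$. The last integrand tends to $0$ almost everywhere and is bounded in $L^2$, so its integral tends to $0$.
\end{proof}

\begin{proof}[Proof of the theorem]
Suppose first that $\mu$ has compact support, and put $V_n:=nT(\mu_n,\mu)$. In this paragraph constants may depend on the support. McDiarmid's inequality gives
\[
\PP\big(|V_n-\E V_n|>\eps a(n)\big)\le2\exp(-c\eps^2a(n)^2/n).
\]
In regime H this is summable, and Lemma \ref{lm:meanH} gives the almost sure limit. In regime P it is summable along $n_k:=\lceil e^{\sqrt k}\rceil$, and Lemma \ref{lm:meanP} gives the limit along that sequence. Put $l_k:=n_{k+1}-n_k$. Since $V_n$ is now a norm of $\sum_{i\le n}(\delta_{X_i}-\mu)$, the variable $|V_{n_k+j}-V_{n_k}|$ is bounded by a copy of $V_j$. By \eqref{eq:compact}, McDiarmid's inequality and a union bound, its maximum over $j\le l_k$ exceeds $Ca(l_k)$ with probability at most $1/l_k$, for a suitable $C$ and all large $k$. These probabilities are summable and $a(l_k)=o(a(n_k))$, so the whole sequence converges.

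For general $\mu$, the nearest-point projection onto $\BB_S$ is $1$-Lipschitz, and it maps $\mu$ to a law whose absolutely continuous part has density $f\ind_{\BB_S}$. The compact case gives $\liminf_nb_n^pT(\mu_n,\mu)\ge c_{p,d}\int_{\BB_S}f^\theta$ for every $S$, which is the lower bound.

Let now $J(\mu)<\infty$. The compact case, applied to the observations in $\BB_S$, gives $Z_n(\BB_S)/a(n)\to c_{p,d}\int_{\BB_S}f^\theta$. By \eqref{eq:tail}, $\sup_nR_n^S/a(n)$ decreases almost surely to $0$ as $S\to\infty$. So \eqref{eq:split} gives the matching upper bound. Convergence in $L^1$ follows from Theorem \ref{thm:uniform} by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:necessary}}\label{sect:pnecessary}

Finiteness of $J$ is inherited by laws with smaller tails. So (i) implies (ii) by Theorem \ref{thm:uniform}, and (ii) plainly implies (iii). Assume $J(\nu)=\infty$, and put $h_s:=\nu(B_s)$. Since $H_\nu(2^{s-1})^\theta\le\sum_{j\ge s}h_j^\theta$ for $s\ge1$,
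\begin{equation}\label{eq:reverse}
\int_0^Rt^{p-1}H_\nu(t)^\theta\,\ud t\le1+C\sum_{s\ge1}\min\{2^s,R\}^p\,h_s^\theta\qquad(1\le R\le\infty).
\end{equation}

In regimes P and H, let $\mu$ put mass $h_0$ at the origin and spread mass $h_s$ uniformly over $\{2^{s-2}<|x|\le2^{s-1}\}$ for each $s\ge1$. Then $H_\mu\le H_\nu$, and $\int f^\theta=c\sum_{s\ge1}2^{ps}h_s^\theta=\infty$ by \eqref{eq:reverse}. The last assertion of Theorem \ref{thm:limit} gives $Y(\mu)=\infty$.

In regime L, let $\mu:=h_0\delta_0+\sum_{s\ge1}h_s\delta_{x_s}$ with $x_s:=2^{s-1}e_1$. Again $H_\mu\le H_\nu$. The point $x_s$ is at distance at least $2^{s-2}$ from all other atoms. Hence, with $N_{n,s}:=n\mu_n(\{x_s\})$,
\[
nT(\mu_n,\mu)\ge cV_n,\qquad V_n:=\sum_{s\ge1}2^{ps}|N_{n,s}-nh_s|\ge\Big|\sum_{i\le n}\big(|X_i|^p-\E|X_i|^p\big)\Big| .
\]
If $m_\nu=\infty$, then $|X_1|^p$ has infinite variance, and Strassen's converse to the law of the iterated logarithm \cite{strassen} gives $Y(\mu)=\infty$.

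Let $m_\nu<\infty$. A centred binomial variable with variance $v\ge1$ has fourth moment at most $4v^2$. By H\"older's inequality, its absolute mean is then at least $\sqrt v/2$, so it is at least $(\sqrt v-1)/2$ for every $v\ge0$. At most one $h_s$ exceeds $\frac12$. With $R:=n^{1/(2p)}$, it follows that
\[
\E V_n\ge c\sqrt n\sum_{s\ge1,\ 2^s\le R}2^{ps}\sqrt{h_s}-O(\sqrt n)\ge c\sqrt n\int_0^Rt^{p-1}\sqrt{H_\nu(t)}\,\ud t-O(\sqrt n),
\]
where the $O$-terms depend on $\nu$. The last step uses \eqref{eq:reverse} and $\sqrt{h_s}\le Cm_\nu^p2^{-ps}$. Thus $\limsup_n\E V_n/\Lambda_n\ge c\,\Gamma(\nu)$. By the Efron--Stein inequality, $\Var V_n=O(n)$, so $(V_n-\E V_n)/\Lambda_n\to0$ in probability. Passing to a suitable subsequence gives
\begin{equation}\label{eq:Gammalow}
Y(\mu)^p\ge c\,\Gamma(\nu).
\end{equation}
As $J(\nu)=\infty$ forces $\Gamma(\nu)=\infty$ in this case, (iii) fails. \qed

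\medskip
The proof of \eqref{eq:Gammalow} only used $m_\nu<\infty$. Start from such a law with $0<\Gamma(\nu)<\infty$, and collapse a large ball to the origin. This leaves $\Gamma(\nu)$ unchanged and makes $\sigma(\mu)\le m_\mu^p$ arbitrarily small. The resulting $\mu$ has $Y(\mu)^p>\sqrt2\,\sigma(\mu)$, as asserted in Remark \ref{rmk:gamma}.

\subsection{Proof of Theorem \ref{thm:bayes}}\label{sect:pbayes}

This is the argument of Blackwell and Dubins \cite{BD}, as used in \cite{DR}. Put $\xi_n:=b_n^pT(\mu_n,\tilde\mu)$ and $\mathcal G_n:=\sigma(X_1,\dots,X_n)$, so that $b_n^p\mathcal W_p^p(\pi_n,\delta_{\mu_n})=\E[\xi_n\mid\mathcal G_n]$. By Theorem \ref{thm:uniform}, applied conditionally on $\tilde\mu$, the variable $\sup_n\xi_n$ is integrable. For $n\ge k$,
\[
\E\Big[\inf_{j\ge k}\xi_j\Bigm|\mathcal G_n\Big]\le\E[\xi_n\mid\mathcal G_n]\le\E\Big[\sup_{j\ge k}\xi_j\Bigm|\mathcal G_n\Big].
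\]
The measure $\tilde\mu$ is almost surely a function of the whole sequence. Letting $n\to\infty$ and then $k\to\infty$, martingale convergence places all limit points of $\E[\xi_n\mid\mathcal G_n]$ between $\liminf_n\xi_n$ and $\limsup_n\xi_n=Y(\tilde\mu)^p$. In regimes P and H, Theorem \ref{thm:limit} shows that these two coincide and have the stated value. The assertion on predictive distributions follows from the almost sure inequality $\mathcal W_p(q_{n,m},\hat q_{n,m})\le\mathcal W_p(\pi_n,\delta_{\mu_n})$, which is Theorem 3.2 of \cite{DR}. \qed

\begin{thebibliography}{99}

\bibitem{acosta} de \textsc{Acosta, A.} (1983). A new proof of the Hartman--Wintner law of the iterated logarithm. \emph{Ann. Probab.} \textbf{11}, 270--276.

\bibitem{AKT} \textsc{Ajtai, M., Koml\'os, J.} and \textsc{Tusn\'ady, G.} (1984). On optimal matchings. \emph{Combinatorica} \textbf{4}, 259--264.

\bibitem{AGGT} \textsc{Armegioiu, V., Goldman, M., Grotto, F.} and \textsc{Trevisan, D.} (2026). Exact asymptotics for the 2D Euclidean random matching problem. \emph{arXiv}:2609.08717.

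\bibitem{BB} \textsc{Barthe, F.} and \textsc{Bordenave, C.} (2013). Combinatorial optimization over two random point sets. \emph{S\'eminaire de Probabilit\'es XLV}, Lecture Notes in Math. \textbf{2078}, 483--535.

\bibitem{BD} \textsc{Blackwell, D.} and \textsc{Dubins, L.E.} (1962). Merging of opinions with increasing information. \emph{Ann. Math. Statist.} \textbf{33}, 882--886.

\bibitem{BL} \textsc{Bobkov, S.} and \textsc{Ledoux, M.} (2021). A simple Fourier analytic proof of the AKT optimal matching theorem. \emph{Ann. Appl. Probab.} \textbf{31}, 2567--2584.

\bibitem{BLG} \textsc{Boissard, E.} and \textsc{Le Gouic, T.} (2014). On the mean speed of convergence of empirical and occupation measures in Wasserstein distance. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{50}, 539--563.

\bibitem{DM} \textsc{Dedecker, J.} and \textsc{Merlev\`ede, F.} (2019). Behavior of the empirical Wasserstein distance in $\rd$ under moment conditions. \emph{Electron. J. Probab.} \textbf{24}, no.~6, 1--32.

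\bibitem{DSS} \textsc{Dereich, S., Scheutzow, M.} and \textsc{Schottstedt, R.} (2013). Constructive quantization: approximation by empirical measures. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{49}, 1183--1203.

\bibitem{DR} \textsc{Dolera, E.} and \textsc{Regazzini, E.} (2019). Uniform rates of the Glivenko--Cantelli convergence and their use in approximating Bayesian inferences. \emph{Bernoulli} \textbf{25}, 2982--3015.

\bibitem{dudley} \textsc{Dudley, R.M.} (1969). The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.} \textbf{40}, 40--50.

\bibitem{fournier} \textsc{Fournier, N.} (2022). Convergence of the empirical measure in expected Wasserstein distance: non asymptotic explicit bounds in $\rd$. \emph{arXiv}:2209.00923.

\bibitem{FG} \textsc{Fournier, N.} and \textsc{Guillin, A.} (2015). On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} \textbf{162}, 707--738.

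\bibitem{GT} \textsc{Goldman, M.} and \textsc{Trevisan, D.} (2021). Convergence of asymptotic costs for random Euclidean matching problems. \emph{Probab. Math. Phys.} \textbf{2}, 341--362.

\bibitem{HWWM} \textsc{Huang, W., Wang, R., Wu, Y.} and \textsc{Meng, D.} (2026). Exact endpoint asymptotics and almost-sure limits for uniform empirical measures in two dimensions. \emph{arXiv}:2610.21070.

\bibitem{HGT} \textsc{Huesmann, M., Goldman, M.} and \textsc{Trevisan, D.} (2024). Asymptotics for random quadratic transportation costs. \emph{arXiv}:2409.08612.

\bibitem{HW} \textsc{Huesmann, M.} and \textsc{Wachtel, A.} (2026). Asymptotic transportation cost of the optimal matching subject to different boundary conditions. \emph{arXiv}:2611.17066.

\bibitem{HKSM} \textsc{Hundrieser, S., Klatt, M., Staudt, T.} and \textsc{Munk, A.} (2022). A unifying approach to distributional limits for empirical optimal transport. \emph{arXiv}:2202.12790.

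\bibitem{LP} \textsc{Last, G.} and \textsc{Penrose, M.} (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press, Cambridge.

\bibitem{LT} \textsc{Ledoux, M.} and \textsc{Talagrand, M.} (1991). \emph{Probability in Banach Spaces}. Springer, Berlin.

\bibitem{MR} \textsc{Manole, T.} and \textsc{Ramdas, A.} (2023). Martingale methods for sequential estimation of convex functionals and divergences. \emph{IEEE Trans. Inform. Theory} \textbf{69}, 4641--4658.

\bibitem{mcdiarmid} \textsc{McDiarmid, C.} (1989). On the method of bounded differences. \emph{Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser. \textbf{141}, 148--188.

\bibitem{strassen} \textsc{Strassen, V.} (1966). A converse to the law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{4}, 265--268.

\bibitem{villani} \textsc{Villani, C.} (2009). \emph{Optimal Transport. Old and New}. Springer, Berlin.

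\bibitem{WB} \textsc{Weed, J.} and \textsc{Bach, F.} (2019). Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance. \emph{Bernoulli} \textbf{25}, 2620--2648.

\bibitem{yurinskii} \textsc{Yurinskii, V.V.} (1976). Exponential inequalities for sums of random vectors. \emph{J. Multivariate Anal.} \textbf{6}, 473--499.

\end{thebibliography}
\end{document}
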